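# Motion planning complexity in Riemannian tubes: exact asymptotics in every rank and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of following a nonadmissible curve with a bracket-generating control-affine system, when the tolerance $\varepsilon$ is measured in a Riemannian metric. The exponent is not the step of the distribution, but the length $k$ of its derived flag $D^{j+1}=D^j+[D^j,D^j]$. In any rank and dimension, we obtain asymptotic equivalences $C\varepsilon^{-k}$ for transverse curves, and $C\varepsilon^{-k}|\log\varepsilon|$ when the curve crosses a generic singularity without help from the drift. The constants are given by a problem of best uniform approximation. We also find the least $L^p$ norm, $1\le p\le\infty$, of a control tracking a given path. For generic distributions of fixed rank, $k$ grows like $\log\log n$ in the dimension $n$, while the step grows at least like $\log n$.

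## 1 Introduction

On a manifold $M$ of dimension $n$, consider the control system
$$\dot q=X_0(q)+\sum_{i=1}^m u_iX_i(q),\qquad u\in\mathbb R^m.\tag{1.1}$$
A standard way to steer it among obstacles is to draw a collision-free curve $\Gamma:[0,S]\to M$, ignoring the dynamics, and then to look for a trajectory near $\Gamma$ [LSL]. Let $\operatorname{Tube}_\varepsilon(\Gamma)$ be the set of points at distance at most $\varepsilon$ from $\Gamma$. The price of the second step, in time $T>0$, is the complexity
$$\operatorname{MC}_\varepsilon(\Gamma,T)=\frac1\varepsilon\inf\big\{\|u\|_{L^1}: q_u([0,T])\subset \operatorname{Tube}_\varepsilon(\Gamma),\ q_u(0)=\Gamma(0),\ q_u(T)=\Gamma(S)\big\},$$
where $u$ ranges over bounded measurable controls.

This quantity has been studied for the sub-Riemannian distance of $\Delta=\operatorname{span}\{X_1,\dots,X_m\}$. Jean [J2, J3] found its order for driftless systems. For an equiregular distribution of step $r$ and a curve in general position, the order is $\varepsilon^{-r}$. Jean and Prandi [JP] obtained orders of magnitude in the presence of a drift. Exact constants, for the complexity or the related interpolation entropy, were computed for driftless systems that have step two, or two controls and $n\le6$; see [RGM, GZ] and the survey [BG]. With a drift, Motta and Prandi [MP] recently obtained exact asymptotics in corank one, including Martinet points in dimension three.

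The clearance left by an obstacle, however, is an ambient distance. So is the error in the classical theorems on uniform approximation of curves by trajectories [HH, Li]. The possibility of using other distances is noted in [JP]. For a transverse curve in corank one, sub-Riemannian and Riemannian tubes have comparable size. In higher corank the sub-Riemannian tube is much thinner, and the results above only give upper bounds for the ambient problem.

We solve the ambient problem in all ranks and dimensions. In general, those upper bounds do not have the right exponent.

### 1.1 Setting and main results

All data are smooth. The fields $X_1,\dots,X_m$ are pointwise independent, and $g$ is the metric on $\Delta$ that makes them orthonormal. **Distances and tubes refer to an arbitrary Riemannian metric $h$ on $M$.** We write $\simeq$ when a ratio tends to $1$ as $\varepsilon\to0$.

Let $\mathcal D^1$ be the module of sections of $\Delta$, and let $\mathcal D^{j+1}=\mathcal D^j+[\mathcal D^j,\mathcal D^j]$. The values $D^j(q)\subset T_qM$ of these modules form the *derived flag*. The module $\mathcal D^j$ contains all brackets of length $j$, and some of length $2^{j-1}$. For an integer $k\ge2$ we use the following assumptions.

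- **(H1)** Near the curve, $D^1,\dots,D^{k-1}$ have constant ranks $n_1\le\dots\le n_{k-1}<n$.
- **(H2)** $\Gamma$ is an embedded arc, and $\Gamma'(s)\notin D^{k-1}$ for all $s$.
- **(H3)** $D^k=TM$ along the curve.

Put $Q=TM/D^{k-1}$. The Lie bracket induces tensors
$$L_j:\Lambda^2D^j\to D^{j+1}/D^j\quad(j\le k-2),\qquad L:\Lambda^2D^{k-1}\to Q.$$
The $L_j$ are onto, and (H3) says that $L$ is onto.

**Definition 1.1.** Fix a point $q$, and write $E_0=0$, $E_j=D^j(q)$ and $E=E_{k-1}$. Let $K\subset E$ be a closed ellipsoid centred at $0$. A *tower* is a family $\theta=(\theta_1,\dots,\theta_{k-1})$ of smooth maps defined near $K$, with $\theta_j$ valued in $(E_j/E_{j-1})^*$, such that
$$\mathrm d_j\theta_j=\theta_{j+1}\circ L_j\qquad(j\le k-2).$$
Here $\mathrm d_j\theta_j(a,b)=\partial_a\theta_j(b)-\partial_b\theta_j(a)$ for $a,b\in E_j$. The *curvature* of $\theta$ is $\mathrm d_{k-1}\theta_{k-1}$. For $\beta\in\Lambda^2E^*$ and $v\in T_qM$, set
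$$\nu(\beta)=\inf\Big\{\max_K|\theta_1|_g:\ \theta\text{ has constant curvature }\beta\Big\},$$
$$\mathcal N(v)=\sup\{\omega(v):\ \omega\in Q_q^*,\ \nu(\omega L)\le1\}.$$

Along $\Gamma$, we take for $K$ the set of vectors of $D^{k-1}$ at $h$-distance at most $1$ from the line $\mathbb R\Gamma'$. Let $\mathcal W$ be the set of smooth sections $\omega$ of $Q^*$ along $\Gamma$ with $\nu(\omega L)\le1$ everywhere, and define
$$C(\Gamma,T)=\sup_{\omega\in\mathcal W}\Big\{\int_\Gamma\omega-T\max_\Gamma\omega(X_0)\Big\}.\tag{1.2}$$

**Theorem 1.2 (Regular case).** *Assume (H1), (H2) and (H3). Then $\mathcal N$ is a continuous field of norms on $Q$ along $\Gamma$, and*
$$\lim_{\varepsilon\to0}\varepsilon^k\operatorname{MC}_\varepsilon(\Gamma,T)=C(\Gamma,T)=\inf_\tau\int_0^S\mathcal N\big(\Gamma'-\tau X_0\big)\,ds,$$
*where $\tau$ ranges over smooth positive functions of integral $T$. The limit is positive, unless $X_0=a\Gamma'$ modulo $D^{k-1}$ for a positive function $a$ and $T=\int_0^S ds/a$.*

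The same norm solves the tracking problem, for all $L^p$ costs at once.

**Theorem 1.3 (Tracking).** *Let $\gamma:[0,T]\to M$ be any smooth path along which (H1) and (H3) hold. Define $\mathcal N$ with $K$ the $h$-unit ball of $D^{k-1}$. Then, for $1\le p\le\infty$,*
$$\lim_{\varepsilon\to0}\varepsilon^{k-1}\inf\Big\{\|u\|_{L^p}: q_u(0)=\gamma(0),\ \max_t\operatorname{dist}(q_u(t),\gamma(t))\le\varepsilon\Big\}=\big\|\mathcal N(\dot\gamma-X_0)\big\|_{L^p}.$$

In particular, if $\dot\gamma-X_0$ is not everywhere in $D^{k-1}$, the least uniform error achievable with $|u|\le U$ is equivalent to $(\max\mathcal N(\dot\gamma-X_0)/U)^{1/(k-1)}$ as $U\to\infty$.

We next allow (H3) to fail at isolated points.

**Definition 1.4.** The pair $(\Delta,\Gamma)$ is of *generic type* if (H1) and (H2) hold, and (H3) holds outside a finite set $\Sigma$ of interior points of $\Gamma$. At each $q\in\Sigma$, called a *Martinet point*, we require:

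1. $D^k(q)=\ker\omega_q$ for a covector $\omega_q$ with $\omega_q(\Gamma')=1$, and $D^{k+1}(q)=T_qM$;
2. for every section $\omega$ of $Q^*$ along $\Gamma$ extending $\omega_q$, the section $\omega L$, which vanishes at $q$, has nonzero derivative $(\omega L)'(q)$.

We let $\kappa_q$ be the infimum of $\nu\big((\omega L)'(q)\big)$ over these extensions.

**Theorem 1.5.** *Let $(\Delta,\Gamma)$ be of generic type, and put $\Sigma^-=\{q\in\Sigma:\omega_q(X_0)\le0\}$. Then $0<\kappa_q<\infty$ for all $q\in\Sigma$. Moreover:*

- *if $\Sigma^-=\varnothing$, then $\varepsilon^k\operatorname{MC}_\varepsilon(\Gamma,T)\to C(\Gamma,T)<\infty$;*
- *if $\Sigma^-\neq\varnothing$, then*
$$\operatorname{MC}_\varepsilon(\Gamma,T)\simeq\frac{|\log\varepsilon|}{\varepsilon^k}\sum_{q\in\Sigma^-}\frac2{\kappa_q}.$$

To justify the word generic, let $\mathfrak f^1$ be the span of the generators of the free Lie algebra on $m$ letters. Put $\mathfrak f^{j+1}=\mathfrak f^j+[\mathfrak f^j,\mathfrak f^j]$ and $m_j=\dim\mathfrak f^j$.

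**Theorem 1.6.** *Let $2\le m<n$, and let $k$ be the least integer with $m_k\ge n$. All the requirements of Definition 1.4 other than (H2) hold on a $C^\infty$-open and dense set of frames and embedded arcs. So does (H2) if $n\ge m_{k-1}+2$. On this set, $\Sigma=\varnothing$ unless $n=m_k$. Finally,*
$$1+\log_2\log_m n\le k\le 5+\lceil\log_2\log_2n\rceil.$$

When $n=m_{k-1}+1$, isolated tangencies of $\Gamma$ with $D^{k-1}$ can be stable. Assumption (H2) excludes them, as does the transversality assumption of [MP].

*Remark 1.7.* The step always exceeds $\log_mn-1$, so in high dimension it is exponentially larger than the generic $k$. The two already differ for $m=3$ and $n=15$, where $k=3$ and the step is at least $4$. For the car with $N$ trailers, the step reaches the Fibonacci number $F_{N+3}$ at the most singular configurations [J1]. Its distribution is Goursat, so $k=N+2$ at every configuration.

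*Remark 1.8.* The appendix computes the constants in step two, and compares them with those of [RGM, MP]. It also shows that the constant for parallel parking with $N$ trailers tends to $2^NN!$ per unit of displacement as the cost of steering tends to zero.

*Remark 1.9.* The lower terms of the flag play the same role. If $X_0=0$, (H1) and (H3) hold, and $\Gamma'\in D^j\setminus D^{j-1}$ with $2\le j\le k$, then $\operatorname{MC}_\varepsilon$ has order $\varepsilon^{-j}$. This follows from Lemma 2.1 and from Proposition 4.1 applied with $j$ in place of $k$.

The lower bounds come from approximate first integrals of $\Delta$. They are matched with the upper bounds by a duality in the spirit of calibrations [Fe]. For the upper bounds we transport a probability density by a horizontal flux, as in the nonholonomic Moser theorem [KL]. The flux is obtained by differentiation, following Gromov's approach to underdetermined linear equations [Gr, §2.3.8]. The idea of imposing the constraints one level at a time, used in Lemma 2.1, appears in the multi-level planner of [SSLO].

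Section 2 contains the normal forms and the calibrations. Section 3 studies the problem dual to Definition 1.1 and turns its solutions into controls. Theorems 1.2 and 1.3 are proved in Section 4, and Theorems 1.5 and 1.6 in Section 5.

## 2 Preliminaries and normal forms

### 2.1 Boundary conditions

A curve is *horizontal* if it is Lipschitz and tangent to $\Delta$. We use the following consequence of [NSW, Theorem 4]. Let the fields $Z_a$ be bracket generating, and let $c$ solve
$$\dot c=\sum v_aZ_a+\sum v_{ab}[Z_a,Z_b]\quad\text{on }[0,1],\qquad |v_a|\le r,\quad |v_{ab}|\le r^2.$$
Then, for small $r$ and uniformly on compact sets, the endpoints of $c$ are at Carnot–Carathéodory distance $O(r)$ for the fields $Z_a$.

**Lemma 2.1.** *Let (H1) and (H3) hold near a compact set, and let $c$ be a Lipschitz curve in this set, of length $\ell$ and tangent to $D^j$, $j\le k$. For small $r$, the $r$-neighbourhood of $c$ contains a horizontal curve with the same endpoints and length at most $C(\ell+r)r^{1-j}$. The constants depend on the compact set, but not on $c$.*

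*Proof.* Cut $c$ into pieces of length at most $r^2$, and apply the quoted result to a frame of $D^{j-1}$. This gives a curve tangent to $D^{j-1}$, within $O(r)$ of $c$, of length $O(\ell/r+r)$. Repeat down to $D^1$, and replace $r$ by a small multiple of it. ∎

**Lemma 2.2.** *Let $q:[0,T]\to M$ solve (1.1) apart from finitely many jumps, possibly at times $0$ and $T$. Suppose that each jump is bridged by a horizontal curve along which $\Delta$ is bracket generating. Then there is a true trajectory on $[0,T]$ with the same endpoints, whose $L^1$ cost is at most that of $q$, plus the $g$-lengths of the bridges, plus $1$. It differs from $q$ only inside a prescribed neighbourhood of the bridges.*

*Proof.* By the bracket condition, there are arbitrarily small controls at which the driftless endpoint map is a submersion. Append one of them, followed by its reverse, to the bridge. The endpoint map is now a submersion at the control of the bridge.

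Delete from $q$ a time interval of length $\vartheta$ adjacent to the jump. After rescaling time to $[0,1]$, the gap must be filled by a solution of $\dot q=\vartheta X_0+\sum u_iX_i$. Its prescribed endpoints converge to those of the bridge as $\vartheta\to0$. The implicit function theorem provides such a solution, with a control close to that of the bridge. ∎

**Lemma 2.3.** *Let $\Delta$ be bracket generating at $q$. There is $R$ such that, for small $\vartheta$, the set of points $(t,q_u(t))$ with $t\le\vartheta$, $q_u(0)=q$ and $|u|\le1$ has volume at least $\vartheta^R$.*

*Proof.* The fields $\partial_t+X_0\pm X_i$ are bracket generating at $(0,q)\in\mathbb R\times M$. The usual proof of Chow's theorem [J4, §2.1] gives a product $\Psi(t_1,\dots,t_P)$ of their flows, applied to $(0,q)$, with the following property. After substituting suitable expressions $\pm\xi_i^{1/r_i}$ for the times, $\Psi$ becomes a $C^1$ map of $\xi\in[0,\infty)^{n+1}$ with invertible differential at $0$.

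Take $\xi=(r,\dots,r)$ with $r\to0$. By the chain rule, some maximal minor of $D\Psi$ has absolute value at least $cr^{n+1}$ at a point of norm $O(r^{1/\max r_i})$. Hence some minor has a nonzero Taylor series at $0$.

Choose a vector $e$ with small positive entries at which the first nonzero term of this series does not vanish. At $\vartheta e$, the absolute value of the minor is bounded below by a power of $\vartheta$. The second derivatives of $\Psi$ are bounded. By the inverse function theorem, positive times near $\vartheta e$ therefore reach a ball whose radius is a power of $\vartheta$. ∎

### 2.2 Normal forms

In Subsections 2.2 and 2.3 we use only (H1), (H2) and a Euclidean structure on the normal bundle $TM/T\Gamma$. For tubes, this is the structure induced by $h$.

Extend $\Gamma$ slightly. Choose vectors $e_1,\dots,e_{n-1}$ along it, orthonormal in the normal bundle, such that $e_1,\dots,e_{n_j}$ span $D^j$ for $j<k$. Take coordinates $(s,x)$ with $\Gamma(s)=(s,0)$ and $\partial_{x_a}=e_a$ on $\Gamma$. Then $K=\mathbb B\cap E$, where $\mathbb B$ is the closed unit ball of $\mathbb R^{n-1}$. The distance to the extended curve is $|x|+O(|x|^2)$.

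The *level* $j(a)$ of $x_a$ is the least $j$ with $a\le n_j$. The remaining coordinates, including $s$, have level $k$. We write $x^j$ for the block of the $x_a$ of level $j$. For $a\le n_{k-1}$, extend $e_a$ to a section $Y_a$ of $D^{j(a)}$, so that $Y_a=\partial_{x_a}+O(|x|)$.

A smooth function $f$ has *weight* $r$ if $Y_af=O(|x|^{r-j(a)})$ for all $a\le n_{k-1}$. Its *symbol* $\theta$ is defined as follows: for $j(a)\le j$, the component $\theta_j(e_a)$ is the term of degree $r-j$ in the Taylor expansion of $Y_af$ in $x$. This term is zero if $j(a)<j$ or $j>r$. If the symbol vanishes, then $f$ has weight $r+1$.

For each $s$ we consider towers defined near $\mathbb B$, with $x^k$ as a parameter. A tower is *closed* if its curvature is zero.

**Lemma 2.4.** *The symbol of a function $f$ of weight $r\le k$ is a tower. It is closed if $r<k$. If $r=k$, its curvature is $df|_\Gamma\circ L$.*

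*Proof.* For $a,b\le n_j$ and $j<r$, take the terms of degree $r-j-1$ in
$$Y_aY_bf-Y_bY_af=[Y_a,Y_b]f.$$
The left side gives $\mathrm d_j\theta_j(e_a,e_b)$. The right side gives $\theta_{j+1}(L_j(e_a,e_b))$ if $j\le k-2$, and $df(L(e_a,e_b))$ if $j=k-1$ and $r=k$. For $j\ge r$, the map $\theta_j$ is constant in $x$ and the higher components vanish. ∎

Let $l\le k-1$, and suppose that each $x_b$ of level $l$ has weight $l$, with symbol $\Theta^b$. Then $\Theta^b_l=dx_b$, and $\Theta^b_j=0$ for $j>l$. For a smooth function $\Phi_l(s,x^l,\dots,x^k)$, put
$$\Theta[\Phi_l]=\sum_{j(b)=l}\partial_{x_b}\Phi_l\;\Theta^b.$$
This is a closed tower. Indeed, the coefficients are constant along $E_{l-1}$, and the $l$-th component is the differential of $\Phi_l$ along $E_l$.

**Lemma 2.5.** *Let $l_0\le k-1$, and suppose that for $l\le l_0$ the coordinates of level $l$ have weight $l$. Every closed tower with $\theta_j=0$ for $j>l_0$ can be written as $\sum_{l\le l_0}\Theta[\Phi_l]$. The construction preserves smooth dependence on $s$. If each $\theta_j$ is a homogeneous polynomial of degree $r-j$, then $\Phi_l$ is a homogeneous polynomial of degree $r-l+1$.*

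*Proof.* Let $l=l_0$. We have $\mathrm d_l\theta_l=0$, and $\theta_l$ annihilates $E_{l-1}$. So $\theta_l$ does not depend on $x^1,\dots,x^{l-1}$, and it is a closed form in $x^l$. Put
$$\Phi_l=\int_0^1\theta_l(0,\dots,0,tx^l,x^{l+1},\dots,x^k)(x^l)\,dt.$$
The closed tower $\theta-\Theta[\Phi_l]$ vanishes from level $l$ on. We conclude by induction on $l_0$. ∎

**Theorem 2.6 (Normal coordinates).** *After changing $(s,x)$ by terms $O(|x|^2)$, every coordinate of level $j$ has weight $j$.*

*Proof.* Suppose that every coordinate of level $j$ has weight $\min(j,r)$, where $r\le k-1$. This holds for $r=1$.

Let $f$ be a coordinate of level greater than $r$. Its symbol of weight $r$ is closed. It vanishes from level $r$ on, because $df$ annihilates $E_r$. Write it as $\sum_{l<r}\Theta[\Phi_l]$, with $\Phi_l$ homogeneous of degree $r-l+1\ge2$.

The coordinates of level $l$ have weight $l$, and those of higher level have weight $l+1$. By the chain rule, $\Phi_l$ has weight $r$ and symbol $\Theta[\Phi_l]$. Hence $f-\sum\Phi_l$ has weight $r+1$. Replace each such $f$ in this way, which does not affect the notion of weight, and continue with $r+1$. ∎

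### 2.3 Calibrations

We work in normal coordinates. Let $\omega=\omega_0(s)ds+\sum_{j(b)=k}\omega_b(s)dx_b$ be a section of $Q^*$. The function
$$f_\omega=\int_0^s\omega_0+\sum\omega_b(s)x_b$$
has weight $k$. Its symbol $\Theta^\omega$ has curvature $\omega L$, and is linear in $\omega$ over functions of $s$. Given $\Phi_1,\dots,\Phi_{k-1}$ as above, put
$$F=f_\omega+\sum_{l<k}\varepsilon^{k+1-l}\Phi_l(s,x/\varepsilon),\qquad \theta=\Theta^\omega+\sum_{l<k}\Theta[\Phi_l].\tag{2.1}$$
On the set $|x|\le\varepsilon+O(\varepsilon^2)$, Theorem 2.6 and the chain rule give
$$F=\int_0^s\omega_0+O(\varepsilon),\qquad dF=\omega(s)+O(\varepsilon),\qquad \big|dF|_\Delta\big|_g\le\varepsilon^{k-1}\Big(\max_{\mathbb B}|\theta_1(s,\cdot)|_g+O(\varepsilon)\Big).\tag{2.2}$$
For the last estimate, differentiate the $l$-th term along $\Delta$. A variable of level $j\ge l$ contributes $O(\varepsilon^{k-l}\varepsilon^{j-1})$. Only $j=l$ contributes at order $\varepsilon^{k-1}$, and it gives the first component of $\Theta[\Phi_l]$.

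**Lemma 2.7.** *The function $s\mapsto\nu(\omega L)$ is finite and upper semicontinuous. If $\omega\in\mathcal W$ and $\delta>0$, the $\Phi_l$ can be chosen so that $\max_{\mathbb B}|\theta_1|_g<1+\delta$ for all $s$ near $[0,S]$.*

*Proof.* The restriction of $\Theta^\omega$ to $x^k=0$ shows finiteness. At a given $s_0$, take a nearly optimal tower on $K$, and extend it to $\mathbb B$ independently of $x^k$. It differs from $\Theta^\omega$ by a closed tower, so it has the form (2.1) by Lemma 2.5. Keeping the same $\Phi_l$ for nearby $s$ proves semicontinuity. The local choices are glued by a partition of unity in $s$, since the bound on $\theta_1$ is a convex condition. ∎

*Remark 2.8.* For any smooth path $\gamma$ satisfying (H1), the graph $t\mapsto(t,\gamma(t))$ in $\mathbb R\times M$ satisfies (H1) and (H2). Its normal bundle is $\gamma^*TM$, with the metric $h$. The constructions above therefore also apply in the setting of Theorem 1.3.

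### 2.4 Martinet points

Place a Martinet point $q$ at $s=0$. Trivialise $Q$ along $\Gamma$ so that $\Gamma'=(1,0,\dots,0)$ and the first coordinate at $q$ is $\omega_q$. Write $L=(\ell_1,\ell_2,\dots)$. Then $\ell_1(0)=0$, and Definition 1.4 says that the smooth map
$$\widetilde L=(\ell_1/s,\ell_2,\dots)\quad\text{is onto near }s=0.\tag{2.3}$$
Moreover,
$$\kappa_q=\inf\{\nu(\xi\widetilde L(0)):\ \xi_1=1\}.\tag{2.4}$$
By (2.3), we can add brackets to the fields $Y_a$ to obtain $n$ fields of $\mathcal D^k$ whose determinant has a simple zero along $\Gamma$ at $q$.

## 3 The reduced problem

### 3.1 Chains and duality

Identify $K$ with the unit ball of $E=\mathbb R^{n_{k-1}}$, and the $E_j$ with coordinate subspaces. For bivector fields put
$$\partial(\phi\,e_a\wedge e_b)=\partial_b\phi\,e_a-\partial_a\phi\,e_b.$$
Then $\int\theta_j(\partial B_j)=\int\mathrm d_j\theta_j(B_j)$ whenever $B_j$ has compact support and values in $\Lambda^2E_j$.

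A *chain* is a family $B=(B_1,\dots,B_{k-1})$, with $B_j\in C_c^\infty(\operatorname{int}K;\Lambda^2E_j)$, such that
$$L_jB_j=\partial B_{j+1}\mod E_j\qquad(j\le k-2).$$
We set
$$\operatorname{mass}B=\int|\partial B_1|_g,\qquad \operatorname{area}B=\int B_{k-1},\qquad \mu(A)=\inf\{\operatorname{mass}B:\operatorname{area}B=A\}.$$
Fix right inverses $R_j$ of the $L_j$. Any $B_j$ can be *completed downwards* by setting $B_i=R_i\partial B_{i+1}$ for $i<j$. Thus $\mu$ is a seminorm on $\Lambda^2E$, and $\mu(A)\le C|A|$ uniformly along the curve.

**Proposition 3.1.** *We have $\nu(\beta)=\sup\{\beta(A):\mu(A)\le1\}$. Consequently $\nu(\beta)\ge c|\beta|$, and for every linear surjection $P$ defined on $\Lambda^2E$,*
$$\sup\{\xi(v):\nu(\xi P)\le1\}=\inf\{\mu(A):PA=v\}.\tag{3.1}$$

*Proof.* Let $\theta$ be a tower of curvature $\beta$ and $B$ a chain. Integration by parts gives
$$\int\theta_1(\partial B_1)=\int\theta_2(\partial B_2)=\dots=\beta(\operatorname{area}B).$$
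So the supremum is at most $\nu(\beta)$.

Conversely, suppose that $|\beta|\le\mu$. The functional $\partial B_1\mapsto\beta(\operatorname{area}B)$ is well defined and has norm at most $1$ on a subspace of $L^1(K;E_1)$. By the Hahn–Banach theorem, it is represented by some $\theta_1\in L^\infty$ with $|\theta_1|_g\le1$.

Define $\theta_{j+1}=\mathrm d_j\theta_j\circ R_j$ on $\operatorname{int}K$, with derivatives in the sense of Schwartz. If a test field $B_j$ is completed downwards, then
$$\langle\mathrm d_j\theta_j,B_j\rangle=\langle\theta_1,\partial B_1\rangle.$$
For $j=k-1$, this says that $\mathrm d_{k-1}\theta_{k-1}=\beta$. For $j\le k-2$ and $L_jB_j=0$, setting the higher $B_i$ to zero gives a chain of area zero. Hence $\mathrm d_j\theta_j$ annihilates $\ker L_j$, which means that $\mathrm d_j\theta_j=\theta_{j+1}\circ L_j$.

These equations are preserved by the dilation $\theta_j\mapsto\lambda^{j-k}\theta_j(\lambda\,\cdot)$, $\lambda<1$, and by mollification. We obtain smooth towers near $K$ with $|\theta_1|_g\le\lambda^{1-k}$. Thus $\nu(\beta)\le1$.

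Formula (3.1) is the finite-dimensional duality for the quotient of the seminorm $\mu$ by $P$. ∎

Chains vary smoothly with a parameter $t$ along the curve. Let $B$ be a chain at $t_0$, and let $A(t)$ be smooth with $A(t_0)=\operatorname{area}B$. Take a test function $\phi$ of integral $1$, and set
$$B_{k-1}(t)=B_{k-1}+\phi\,(A(t)-A(t_0)),\qquad B_j(t)=B_j+R_j(t)\big(\partial B_{j+1}(t)-L_j(t)B_j\big).\tag{3.2}$$
This is a smooth family of chains of area $A(t)$, supported in a fixed compact set, with $B(t_0)=B$.

**Lemma 3.2.** *In the setting of Theorem 1.2 or 1.3, $\mathcal N$ is a continuous field of norms on $Q$. For every smooth section $v$ of $Q$ and every $\delta>0$, there is a smooth family of chains with*
$$L(\operatorname{area}B)=v,\qquad \operatorname{mass}B\le\mathcal N(v)+\delta.$$

*Proof.* By Lemma 2.7, $\mathcal N$ is positive on nonzero vectors and lower semicontinuous. By (3.1) with $P=L$, and by (3.2), it is finite and upper semicontinuous. The same two formulas give the required chains locally. We glue them by a partition of unity in the parameter. ∎

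### 3.2 The asymptotically optimal synthesis

Let $c(\sigma)$ be a smooth curve on a compact interval, along which (H1) holds. Fix a smooth family of charts $z\in\mathbb R^n$ centred at $c(\sigma)$, in which the $E_j$ are coordinate subspaces and $K$ is the unit ball of $E$. Fix also a smooth family of chains $B(\sigma)$, supported in a common compact subset of $\operatorname{int}K$. We treat two cases together.

- **(R)** Assumption (H3) holds along $c$. We put $w=1$.
- **(M)** The curve is $\Gamma$, and $\sigma=s$ ranges over a small neighbourhood of a Martinet point $s=0$. We put $w=\sqrt{s^2+\varepsilon^2}$.

**Theorem 3.3.** *Let $\delta>0$. Let $\sigma(t)$ and $\alpha(t)$ be smooth on $[0,T]$, with $\dot\sigma=O(1)$ and $|\alpha|\le1$. Both functions, and $T$, may depend on $\varepsilon$. Suppose that $\gamma=c\circ\sigma$ satisfies*
$$\dot\gamma-X_0(\gamma)=\alpha\,L(\operatorname{area}B(\sigma))+O(\varepsilon)\quad\text{in }Q.\tag{3.3}$$
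*Then there are $\lambda<1$ and $C$ such that, for small $\varepsilon$, some trajectory of (1.1) satisfies $|z(t)|\le\lambda\varepsilon$ in the chart centred at $\gamma(t)$, and*
$$\|u\|_{L^1}\le\varepsilon^{1-k}\int_0^T\Big(\operatorname{mass}B(\sigma)+2\delta+\frac{C\varepsilon}w\Big)dt.\tag{3.4}$$
*In case (R), with $T$ fixed, there is also a trajectory with $|z(t)|\le\lambda\varepsilon$ that starts at $\gamma(0)$ and satisfies*
$$|u(t)|\le\varepsilon^{1-k}\big(\operatorname{mass}B(\sigma(t))+3\delta\big)\quad\text{for all }t.\tag{3.5}$$

*Proof.* We construct a feedback that carries a probability density along $\gamma$, and then select one of its trajectories.

*Step 1: the density.* Write $z=\varepsilon y$ and $y=(y',y'')$, with $y'\in E$. Choose
$$\Omega=\{|y'|<\lambda_1,\ |y''|<\lambda_2\},\qquad\lambda^2=\lambda_1^2+\lambda_2^2<1,$$
so that the chains are supported in $|y'|<\lambda_1$. Put $\psi_1=(\lambda_1^2-|y'|^2)^{-1}$, $\psi_2=(\lambda_2^2-|y''|^2)^{-1}$ and $\psi=\psi_1+\psi_2$. Let $\rho_0(y')$ and $\chi(y'')$ be the probability densities proportional to $e^{-\psi_1}$ and $e^{-\psi_2}$.

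Choose a smooth function $b(\sigma,y')\ge|\partial B_1|_g$, compactly supported in $|y'|<\lambda_1$, with $\int b\le\operatorname{mass}B+\delta$. Define
$$\rho'=\frac{b+\delta\rho_0}{\int b+\delta},\qquad\rho=\rho'\chi.$$
Then $\rho$ is a probability density comparable to $e^{-\psi}$, and
$$|\partial B_1|_g\le(\operatorname{mass}B+2\delta)\,\rho'.\tag{3.6}$$

We write $Z=\mathcal O(A)$ if $Z$ and each of its $y$-derivatives are bounded on $\Omega$ by $CA\psi^Ce^{-\psi}$. Here $C$ may depend on the order of the derivative, but not on $t$ or $\varepsilon$.

We need the following fact. If $G(y')$ has mean zero and is a multiple of $\rho_0$ plus a test function, then
$$G=\operatorname{div}_{y'}W,\qquad\chi W=\mathcal O(1),\tag{3.7}$$
with smooth dependence on parameters. For test functions, this is the Poincaré lemma with compact support. For $\rho_0$ minus a radial test function of integral $1$, take the radial solution. Near the boundary it equals
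$$-y'|y'|^{-n_{k-1}}\int_{|y'|}^{\lambda_1}\rho_0(r)\,r^{n_{k-1}-1}dr,$$
and the bound follows because $\rho_0$ is decreasing.

*Step 2: negligible fields.* From now on $\operatorname{div}$ is the divergence in $z$. For a function $\phi$ and vector fields $Y,Z$, the field
$$\mathsf b(\phi,Y,Z)=\operatorname{div}(\phi Z)\,Y-\operatorname{div}(\phi Y)\,Z-\phi\,[Y,Z]\tag{3.8}$$
is divergence free, as one sees by pairing it with the differential of a test function. So a combination of fixed fields of $\mathcal D^{j+1}$ with coefficients $\mathcal O(A)$ has the same divergence as a combination of fixed fields of $\mathcal D^j$ with coefficients $\mathcal O(A/\varepsilon)$. Each level of the derived flag costs one factor $\varepsilon^{-1}$, whatever the lengths of the brackets.

Call a field *negligible* if it has the same divergence as a horizontal field of size $\mathcal O(\varepsilon^{2-k}/w)$. We write $\equiv$ for equality modulo negligible fields. The following fields are negligible:

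(a) a field tangent to $D^j$, $j\le k-1$, of size $\mathcal O(\varepsilon^{j+1-k})$;

(b) any field of size $\mathcal O(\varepsilon)$;

(c) a field of size $\mathcal O(1)$ with values in the constant subspace $E$.

For (a), apply (3.8) $j-1$ times. For (b) in case (R), apply it $k-1$ times.

For (b) in case (M), first let $|s|\ge C_0\varepsilon$, with $C_0$ large. The determinant of Subsection 2.4 is then at least $c|s|$ in absolute value on $\varepsilon\Omega$, and its $y$-derivatives are $O(\varepsilon)$. By Cramer's rule, the field is a combination of fields of $\mathcal D^k$ with coefficients $\mathcal O(\varepsilon/w)$, which suffices. For $|s|\le2C_0\varepsilon$, use $D^{k+1}=TM$ instead. This gives a horizontal field of size $\mathcal O(\varepsilon^{1-k})=\mathcal O(\varepsilon^{2-k}/w)$. A cutoff in $s$ combines the two constructions.

Finally, let $Y_a=e_a+O(|z|)$, $a\le n_{k-1}$, be a frame adapted to the flag. Expanding $e_a$ in this way reduces (c) to (a) and (b).

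*Step 3: the flux.* For $v=\sum v_ae_a\in E$, write $\widehat v=\sum v_aY_a$. Consider the divergence-free fields
$$G_j=\varepsilon^{j+1-k}\sum_{a<b}\mathsf b(\chi B_j^{ab},Y_a,Y_b).$$
We have $\operatorname{div}(\chi B_j^{ab}Y_b)=\varepsilon^{-1}\chi\,\partial_{y_b}B_j^{ab}+\mathcal O(1)$, and similarly for $Y_a$. If $j\le k-2$, the chain condition shows that $\chi\sum B_j^{ab}[Y_a,Y_b]$ equals $\chi\,\widehat{\partial B_{j+1}}$, up to a field $\mathcal O(1)$ in $D^j$ and a field $\mathcal O(\varepsilon)$ in $D^{j+1}$. Hence (a) gives
$$0\equiv G_j\equiv\varepsilon^{j-k}\chi\,\widehat{\partial B_j}-\varepsilon^{j+1-k}\chi\,\widehat{\partial B_{j+1}}.$$
Identify $Q$ with the $y''$-space. The same computation, using (b) as well, gives
$$0\equiv G_{k-1}\equiv\varepsilon^{-1}\chi\,\widehat{\partial B_{k-1}}-\chi\,LB_{k-1}.$$
These relations telescope to $\varepsilon^{1-k}\chi\,\widehat{\partial B_1}\equiv\chi\,LB_{k-1}$.

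Let $v=L(\operatorname{area}B)$. By (3.7), the difference $\chi LB_{k-1}-\rho v$ is a sum of terms $\partial_{y_a}(\chi W_a)e_i$ with $a\le n_{k-1}$. Such a term has the same divergence as $\partial_{y_i}(\chi W_a)e_a$, which is negligible by (c). Thus
$$\varepsilon^{1-k}\chi\,\widehat{\partial B_1}\equiv\rho v.\tag{3.9}$$

In the moving chart, the system reads $\dot z=V(t,z)+\sum u_iX_i$. Here $V(t,0)=X_0-\dot\gamma$, and $V$ has uniformly bounded $z$-derivatives. By (3.3), (b) and (c), we have $\rho V\equiv-\alpha\rho v$. Also $\partial_t\rho$ is the divergence of a field $\mathcal O(\varepsilon)$, by (3.7) applied to $\partial_\sigma\rho'$.

Together with (3.9), this gives a horizontal field $U$, smooth on $[0,T]\times\Omega$, such that
$$\partial_t\rho+\operatorname{div}(\rho V+U)=0,\qquad U=\alpha\,\varepsilon^{1-k}\chi\,\widehat{\partial B_1}+\mathcal O(\varepsilon^{2-k}/w).$$
Define the feedback by $\sum u_iX_i=U/\rho$. By (3.6),
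$$|u(t,y)|\le\varepsilon^{1-k}\big(\operatorname{mass}B+2\delta+C\psi^C\varepsilon/w\big).\tag{3.10}$$

*Step 4: choice of a trajectory.* Choose $y(0)$ at random with density $\rho$, and follow the maximal closed-loop solution in $\Omega$. By the continuity equation, the solutions that still exist at time $t$ have density at most $\rho(t,\cdot)$. Since $|\dot y|\le C\varepsilon^{-k}\psi^C$, for every $r\ge1$ we get
$$\mathbb E\sup_t\psi(y(t))^r\le\int\psi^r\rho(0,\cdot)+\int_0^T\!\!\int|\nabla\psi^r|\,|\dot y|\,\rho\le C_r(1+T)\varepsilon^{-k}.\tag{3.11}$$
So almost every solution stays in a compact subset of $\Omega$ and exists on $[0,T]$. The law of $y(t)$ is then exactly $\rho(t,\cdot)$. Taking expectations in (3.10) shows that some solution satisfies (3.4).

Now consider case (R) with $T$ fixed. Call a solution *good* if $C\psi^C\varepsilon\le\delta$ along it. Good solutions satisfy (3.5). By (3.11) and Markov's inequality, the other solutions have probability $O(\varepsilon^r)$ for every $r$.

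The density $\rho$ is bounded below near $y=0$. Hence the points $(t,y)$ with $y$ near $0$ that lie on no good solution form a set of volume $O(\varepsilon^r)$ for every $r$. By Lemma 2.3 with $\vartheta=\varepsilon^2$, we can reach a good solution from $(0,\gamma(0))$ with $|u|\le1$, while $|z|=O(\varepsilon^2)$. We then follow that solution until time $T$. ∎

## 4 Regular case: proofs of Theorems 1.2 and 1.3

**Proposition 4.1.** *Under (H1) and (H2), $\liminf\varepsilon^k\operatorname{MC}_\varepsilon(\Gamma,T)\ge C(\Gamma,T)$.*

*Proof.* Let $\omega\in\mathcal W$, and choose $F$ by Lemma 2.7. Integrating $dF$ along an admissible trajectory and using (2.2), we find
$$\int_\Gamma\omega\le T\max_\Gamma\omega(X_0)+(1+\delta+O(\varepsilon))\,\varepsilon^{k-1}\|u\|_{L^1}+O(\varepsilon).$$
Let $\varepsilon\to0$ and then $\delta\to0$. ∎

The positive measures $\tau$ of mass $T$ on $[0,S]$ form a weak-$*$ compact convex set, and $\mathcal W$ is convex. The minimax theorem [Si] for a continuous bi-affine function, with one compact factor, therefore gives
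$$C(\Gamma,T)=\min_\tau\ \sup_{\omega\in\mathcal W}\int\omega\big(\Gamma'ds-X_0\,d\tau\big).\tag{4.1}$$
This formula does not require (H3).

*Proof of Theorem 1.2.* By Lemma 3.2, the supremum in (4.1) is the total variation $\int\mathcal N(\Gamma'ds-X_0d\tau)$.

Cut $[0,S]$ into short intervals, and spread $\tau$ uniformly on each. By subadditivity and uniform continuity, the total variation increases by an arbitrarily small amount. The resulting step function is an $L^1$ limit of smooth positive functions of integral $T$. This proves the second formula for $C(\Gamma,T)$.

If $C(\Gamma,T)=0$, then $\Gamma'ds=X_0d\tau$ in $Q$ for a minimising $\tau$. Hence $X_0=a\Gamma'$ in $Q$, with $a$ smooth, $a\ge0$ and $\int ds/a\le T$. This forces $a>0$ everywhere, and then $d\tau=ds/a$. So the limit vanishes only in the stated case.

It remains to prove the upper bound. Given a smooth positive $\tau$, define $s(t)$ by $s(0)=0$ and $dt=\tau\,ds$. For small $\eta>0$, put
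$$s_\eta(t)=\eta+(1-2\eta/S)s(t),\qquad\gamma=\Gamma\circ s_\eta.$$
Apply Lemma 3.2 to $v=\dot\gamma-X_0$. Then apply Theorem 3.3 with $\sigma=t$, $\alpha=1$ and the charts $z=(x,s-s_\eta(t))$. We obtain a trajectory within $\lambda\varepsilon+O(\varepsilon^2)$ of $\Gamma$, of cost at most
$$\varepsilon^{1-k}\Big(\int_0^T\mathcal N(\dot\gamma-X_0)\,dt+3\delta T+o(1)\Big).$$

We bridge its endpoints to those of $\Gamma$ by Lemma 2.1. For the two end arcs of $\Gamma$ we take $r=\varepsilon/2$, at cost $O(\eta+\varepsilon)\varepsilon^{1-k}$. For the coordinate segments joining $\gamma(0)$ and $\gamma(T)$ to the trajectory we take $r=(1-\lambda)\varepsilon/2$, at cost $O(\varepsilon^{2-k})$.

All the bridges lie in the interior of the tube, so Lemma 2.2 gives an admissible trajectory. Letting $\varepsilon\to0$ and then $\delta,\eta\to0$ yields
$$\limsup\varepsilon^k\operatorname{MC}_\varepsilon(\Gamma,T)\le\int_0^S\mathcal N(\Gamma'-\tau X_0)\,ds.\qquad∎$$

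*Proof of Theorem 1.3.* The upper bound follows from Lemma 3.2 and (3.5), in $h$-normal charts centred at $\gamma(t)$.

For the lower bound, work near the graph of $\gamma$, with drift $\partial_t+X_0$ (Remark 2.8). Let $\nu(\omega L)\le1$ along $\gamma$, and let $\phi\ge0$ be a smooth function of the parameter. Apply Lemma 2.7 to $\omega-\omega(\dot\gamma)dt$, and multiply this section and the $\Phi_l$ by $\phi$.

The resulting function $F$ is $O(\varepsilon)$. Along an admissible trajectory we have $s=t+O(\varepsilon)$ and $|x|\le\varepsilon+O(\varepsilon^2)$. Thus (2.2) gives
$$\int_0^T\phi\,\omega(\dot\gamma-X_0)\,dt\le\varepsilon^{k-1}\int_0^T\big((1+\delta)\phi+O(\varepsilon)\big)|u|\,dt+O(\varepsilon).$$
Apply Hölder's inequality, and let $\varepsilon\to0$ and then $\delta\to0$. The supremum of the left side over $\omega$, and over $\phi$ in the unit ball of $L^{p'}$, is $\|\mathcal N(\dot\gamma-X_0)\|_{L^p}$. ∎

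## 5 Distributions of generic type

### 5.1 Case of a single Martinet point

Let $q=\Gamma(0)$ be a Martinet point, after a shift of the parameter, and put $a_q=\omega_q(X_0)$. By (2.3) and the bound $\nu(\beta)\ge c|\beta|$, we have $\kappa_q>0$ and $\mathcal N(v)\le C|v|/|s|$ near $q$.

**Lemma 5.1.** *We have $\kappa_q<\infty$. For every $\delta>0$, there are an extension $\omega$ of $\omega_q$ with $\omega(\Gamma')=1$, and functions $\Phi_l$, such that the tower (2.1) satisfies $\max_{\mathbb B}|\theta_1|_g\le(\kappa_q+\delta)|s|$ near $s=0$.*

*Proof.* Let $\omega$ be any extension. Dividing it by $\omega(\Gamma')$ does not change $(\omega L)'(0)$. At $s=0$, the tower $\Theta^\omega$ is closed. By Lemma 2.5, there are $\Phi_l^0$ such that
$$\Theta^\omega+\sum\Theta[\Phi_l^0]=s\,\widetilde\theta(s),$$
with $\widetilde\theta$ smooth. By continuity, $\widetilde\theta(0)$ is a tower of curvature $(\omega L)'(0)$. Hence $\kappa_q<\infty$.

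Now choose $\omega$ nearly optimal for $\kappa_q$. A nearly optimal tower of this curvature can be written as $\widetilde\theta(0)+\sum\Theta[\Phi_l^1]$. Take $\Phi_l=\Phi_l^0+s\Phi_l^1$. ∎

**Lemma 5.2.** *For small $\eta>0$, the points $\Gamma(-\eta)$ and $\Gamma(\eta)$ can be joined inside the open tube as follows.*

1. *If $a_q>0$, there is a trajectory of duration $2\eta/a_q$ and cost at most $(C\eta+o(1))\varepsilon^{1-k}$, with $C$ independent of $\eta$.*
2. *Given $\delta>0$, and $\eta$ small in terms of $\delta$, there is a horizontal curve of $g$-length at most $(2/\kappa_q+8\delta+o(1))\,\varepsilon^{1-k}|\log\varepsilon|$.*

*Proof.* For the first statement, take $\dot s=a_q$. The first coordinate of $v=a_q\Gamma'-X_0$ vanishes at $s=0$. By (2.3), the equation $LA=v$ has a smooth solution on a fixed neighbourhood of $0$. Choose chains of area $A$ by (3.2), and apply Theorem 3.3 with $\alpha=1$. The error term is $\int(\varepsilon/w)\,dt=o(1)$.

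For the second, (2.4) and (3.1) give
$$1/\kappa_q=\inf\{\mu(A):\widetilde L(0)A=(1,0,\dots,0)\}.$$
By (2.3) and (3.2), there is thus a smooth family of chains near $0$ with
$$L(\operatorname{area}B)=s\,\Gamma',\qquad\operatorname{mass}B\le1/\kappa_q+2\delta.$$
Apply Theorem 3.3 to the driftless system, with $\dot s=w$ and $\alpha=s/w$. Condition (3.3) holds because $0\le w-s^2/w\le\varepsilon$. The bound follows from (3.4) and
$$\int_{-\eta}^\eta\frac{ds}w=2|\log\varepsilon|+O(1),\qquad\int_{-\eta}^\eta\frac{\varepsilon\,ds}{w^2}\le\pi.$$

In both cases, (H3) holds at $\Gamma(\pm\eta)$. Lemmas 2.1 and 2.2 adjust the endpoints there at cost $O(\varepsilon^{2-k})$. ∎

### 5.2 Proof of Theorem 1.5

*The case $\Sigma^-\ne\varnothing$.* Cross the points of $\Sigma^-$ by Lemma 5.2(2), and the other Martinet points by Lemma 5.2(1). Distribute the remaining time among the regular arcs, where Theorem 1.2 gives cost $O(\varepsilon^{1-k})$. Lemma 2.2 then yields the upper bound.

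For the lower bound, let $q\in\Sigma^-$ and take the function $F$ given by Lemma 5.1. For $|s|\le\eta$, estimate (2.2) gives $F=s+O(\varepsilon)$ and
$$\big|dF|_\Delta\big|_g\le\varepsilon^{k-1}\big((\kappa_q+\delta)|F|+C\varepsilon\big),\qquad X_0F\le C(|F|+\varepsilon).$$
The second inequality uses $a_q\le0$. Let $0\le\zeta\le1$ be a cutoff supported in $(-\eta/2,\eta/2)$ and equal to $1$ near $0$. Define $H$ by
$$H'(f)=\frac{\zeta(f)}{(\kappa_q+\delta)|f|+C\varepsilon}.$$

The function $H\circ F$ extends by constants to a $C^1$ function on the whole tube. Its horizontal gradient is at most $\varepsilon^{k-1}$, and its derivative along $X_0$ is bounded above uniformly in $\varepsilon$. Its increment between the endpoints of $\Gamma$ is $2|\log\varepsilon|/(\kappa_q+\delta)+O(1)$.

The differentials attached to different points $q$ have disjoint supports. Summing them and integrating along any admissible trajectory gives
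$$\varepsilon^{k-1}\|u\|_{L^1}\ge|\log\varepsilon|\sum_{q\in\Sigma^-}\frac2{\kappa_q+\delta}-O(1).$$

*The case $\Sigma^-=\varnothing$.* Proposition 4.1 gives the lower bound. Let $I_\eta$ be the parameter interval with the open $\eta$-neighbourhood of $\Sigma$ removed, and put $T_\eta=T-\sum_q2\eta/a_q$. Let $\tau'$ be a measure of mass $T_\eta$ on $I_\eta$ that charges every component. Lemma 5.2(1), together with Theorem 1.2 and (4.1) on each component, gives
$$\limsup\varepsilon^k\operatorname{MC}_\varepsilon(\Gamma,T)\le\int_{I_\eta}\mathcal N(\Gamma'ds-X_0d\tau')+O(\eta).\tag{5.1}$$
In particular, $C(\Gamma,T)<\infty$.

Let $\tau$ be a minimiser in (4.1). Testing with sections supported away from $\Sigma$ gives
$$\int_{I_\eta}\mathcal N(\Gamma'ds-X_0d\tau)\le C(\Gamma,T).$$
Near $q\in\Sigma$, let $\omega$ be as in Lemma 5.1. Let $0\le\zeta\le1$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a small fixed $c>0$, the section $-c\eta^{-1}\zeta(s/\eta)\,\omega$ belongs to $\mathcal W$. Since $a_q>0$, testing with it shows that $\tau([-\eta,\eta])=O(\eta)$.

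We can therefore take $d\tau'=\lambda(d\tau+\eta\,ds)$ on $I_\eta$, with $\lambda=1+O(\eta)$. Since $\mathcal N(v)\le C|v|/|s|$ near each Martinet point, the right side of (5.1) is at most $C(\Gamma,T)+O(\eta|\log\eta|)$. Let $\eta\to0$. ∎

### 5.3 Proof of Theorem 1.6

The space $D^j(q)$ is the image of $\mathfrak f^j$ under the evaluation map $a\mapsto X_a(q)$. Let $2\le j\le k$, and consider the open set of jets of frames for which evaluation is injective on $\mathfrak f^{j-1}$. On this set we have a linear map
$$\mathrm{ev}_j:\mathfrak f^j/\mathfrak f^{j-1}\to T_qM/D^{j-1}(q).$$
We claim that $\mathrm{ev}_j$ depends submersively on the jet.

Let $\ell\in(\mathfrak f^j/\mathfrak f^{j-1})^*$. Apply Subsection 2.3, with $j$ in place of $k$, in a free nilpotent group of large step. It gives polynomial maps $\theta_i:\mathfrak f^{j-1}\to(\mathfrak f^i/\mathfrak f^{i-1})^*$, homogeneous of degree $j-i$, with $\theta_j=\ell$ and
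$$\partial_a\theta_i(b)-\partial_b\theta_i(a)=\theta_{i+1}([a,b])\qquad(a,b\in\mathfrak f^i,\ i<j).$$
Regard them as functions in a chart $z$ centred at $q$, through a linear left inverse of the evaluation map. For a constant vector $Z$, replace each generator $X_a$ by $X_a+t\,\theta_1(a)Z$.

By induction on $i$, the field associated with $a\in\mathfrak f^i$ becomes
$$X_a+t\,\theta_i(a)Z+O(|z|^{j-i+1}).$$
Thus evaluation on $\mathfrak f^{j-1}$ is unchanged, and $\mathrm{ev}_j$ changes by $t\,\ell\otimes Z$. This proves the claim.

Consequently, $\mathrm{ev}_j$ fails to have maximal rank on a finite union of submanifolds of codimension at least $|n-m_j|+1$. For $j\le k$, codimension one occurs only when $j=k$ and $n=m_k$. The corresponding hypersurface is the corank-one locus, and $\det\mathrm{ev}_k$ is a defining function for it.

On this hypersurface, add $t\xi^kZ$ to $X_1$, where $\xi$ is linear and $\xi(X_2(q))=1$. Evaluation on $\mathfrak f^k$ is unchanged, while $\operatorname{ad}_{X_2}^kX_1(q)\in D^{k+1}(q)$ changes by $k!\,tZ$. So the jets of the hypersurface with $D^{k+1}\ne TM$ lie in a submanifold of codimension two.

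Among pairs of jets of frames and curves, the condition $\Gamma'\in D^k$ on the hypersurface also has codimension two. The condition $\Gamma'\in D^{k-1}$ has codimension $n-m_{k-1}$. By Thom's transversality theorem, a generic pair avoids the sets of codimension at least two, and meets the hypersurface transversally at interior points. Transversality there is equivalent to (2.3). The resulting conditions are open, because the arc is compact.

Finally, $m_{j+1}\le m_j^2$ gives $n\le m^{2^{k-1}}$. For the other bound, let $V_0\subset\mathfrak f^5$ be the homogeneous component of degree five, whose dimension is at least $6$. Put $V_{i+1}=[V_i,V_i]$. Since $V_i$ is homogeneous, multiplication embeds $V_i\otimes V_i$ in the tensor algebra. Hence
$$\dim V_{i+1}=\binom{\dim V_i}2\ge\frac{(\dim V_i)^2}3.$$
It follows that $m_{5+i}\ge\dim V_i\ge3\cdot2^{2^i}$. ∎

## Appendix: computation of the constants

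**Step two.** Suppose that $k=2$, $h|_\Delta=g$ and $\Gamma\perp\Delta$. Then $K$ is the $g$-unit ball, and in any corank
$$\nu(\beta)=\tfrac12\max_{|a|_g=|b|_g=1}\beta(a,b).$$
The form $\theta_1(x)=\frac12\beta(x,\cdot)$ gives the upper bound. Stokes' formula on a unit disc gives the lower bound.

In corank one, this tube agrees to first order with the sub-Riemannian tube, away from the endpoints. Let $\omega(\Gamma')=1$, $a_0=\omega(X_0)$ and $\alpha=2\nu(\omega L)$. Then $\mathcal W=\{\phi\,\omega:|\phi|\le2/\alpha\}$. Formula (1.2) gives, for example,
$$C(\Gamma,T)=2\Big(T-\int\frac{ds}{a_0}\Big)\min\frac{a_0}\alpha\qquad\text{if }a_0>0\text{ and }T\ge\int\frac{ds}{a_0},$$
$$C(\Gamma,T)=2\int\frac{ds}\alpha+2T\min\frac{|a_0|}\alpha\qquad\text{if }a_0\le0.$$
The first constant is that of [MP]. The second reduces to that of [RGM] when $X_0=0$. In [MP] its last term is printed with a minus sign; the plus sign reflects that an adverse drift raises the cost.

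For $n=3$, we get $\kappa_q=\frac12\big|\frac d{ds}\omega([X_1,X_2])\big|$. Theorem 1.5 then gives the logarithmic constant of [RGM, MP].

**Parking with $N$ trailers.** Take links of unit length. Let $(\xi,\varphi_0)$ be the position of the last axle. Let $\varphi_1,\dots,\varphi_{N+1}$ be the headings, from the last trailer to the car, and let $h$ be Euclidean in these coordinates. The cost is $(u_1^2+c^2u_2^2)^{1/2}$, where $u_1$ is the speed of the car, $u_2=\dot\varphi_{N+1}$ and $c>0$. The parking curve is $\varphi_0=s\in[0,S]$, with all other coordinates zero.

Put $e_j=\partial_{\varphi_{N+2-j}}$. Near $\Gamma$, the distribution is spanned by $e_1$ and a field
$$X=\partial_\xi+\sum_{i=0}^Nf_i(\varphi_1,\dots,\varphi_{i+1})\,\partial_{\varphi_i},\qquad f_i(0)=0,\quad\frac{\partial f_i}{\partial\varphi_{i+1}}(0)=1.$$
So $D^j=\operatorname{span}\{X,e_1,\dots,e_j\}$ and $k=N+2$. Along $\Gamma$, the only nonzero bracket at level $j$ is $e_j\wedge\partial_\xi\mapsto e_{j+1}$. Theorem 1.2 gives
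$$\operatorname{MC}_\varepsilon\simeq\frac S{\nu_c}\,\varepsilon^{-(N+2)},\qquad\nu_c=\nu(d\varphi_0\circ L).$$
We claim that $1/\nu_c\ge2^NN!$, and that $1/\nu_c\to2^NN!$ as $c\to0$.

For $j\ge2$, write $\theta_j=p_je_j^*$, and put $p_{N+2}=1$. The tower equations say that $\partial_\xi p_j=-p_{j+1}$ and that $p_j$ is constant along $e_1,\dots,e_{j-1}$. On the unit disc of $E_1$, with coordinates $\xi$ and $\varphi=\varphi_{N+1}$, we therefore have
$$d\theta_1=\frac{(-1)^N}{N!}P(\xi)\,d\varphi\wedge d\xi,$$
where $P$ is monic of degree $N$. Conversely, every such $\theta_1$ extends to a tower independent of the other variables.

Choose $P=2^{-N}U_N$, where $U_N$ is the Chebyshev polynomial of the second kind, and take $\theta_1=(-1)^N\varphi P\,d\xi/N!$. Since $\sqrt{1-\xi^2}\,|U_N|\le1$, we get $\nu_c\le2^{-N}/N!$.

For any tower, Stokes' formula on a rectangle $[\xi_1,\xi_2]\times[-b,b]$ in the disc gives
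$$b\,\Big|\int_{\xi_1}^{\xi_2}P\Big|\le N!\,(\xi_2-\xi_1+2bc)\max|\theta_1|_g.$$
So the polynomials of nearly optimal towers remain bounded as $c\to0$. Along a subsequence realising $\liminf\nu_c$, they converge to a monic $P$ with
$$\sqrt{1-\xi^2}\,|P(\xi)|\le N!\liminf\nu_c\quad\text{on }[-1,1].$$
By the extremal property of $U_N$, the maximum of the left side is at least $2^{-N}$. This proves the claim.

## References

[BG] N. Boizot and J.-P. Gauthier, Motion planning for kinematic systems, arXiv:1203.5623.

[Fe] H. Federer, Real flat chains, cochains and variational problems, *Indiana Univ. Math. J.* 24 (1974).

[Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[GZ] J.-P. Gauthier and V. Zakalyukin, On the motion planning problem, complexity, entropy, and nonholonomic interpolation, *J. Dyn. Control Syst.* 12 (2006).

[HH] G. W. Haynes and H. Hermes, Nonlinear controllability via Lie theory, *SIAM J. Control* 8 (1970).

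[J1] F. Jean, The car with $n$ trailers: characterization of the singular configurations, *ESAIM Control Optim. Calc. Var.* 1 (1996).

[J2] F. Jean, Complexity of nonholonomic motion planning, *Internat. J. Control* 74 (2001).

[J3] F. Jean, Entropy and complexity of a path in sub-Riemannian geometry, *ESAIM Control Optim. Calc. Var.* 9 (2003).

[J4] F. Jean, Control of nonholonomic systems and sub-Riemannian geometry, arXiv:1209.4387.

[JP] F. Jean and D. Prandi, Complexity of control-affine motion planning, *SIAM J. Control Optim.* 53 (2015).

[KL] B. Khesin and P. Lee, A nonholonomic Moser theorem and optimal transport, *J. Symplectic Geom.* 7 (2009).

[Li] W. Liu, An approximation algorithm for nonholonomic systems, *SIAM J. Control Optim.* 35 (1997).

[LSL] J.-P. Laumond, S. Sekhavat and F. Lamiraux, Guidelines in nonholonomic motion planning for mobile robots, in *Robot Motion Planning and Control*, Springer, 1998.

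[MP] M. Motta and D. Prandi, Asymptotics of motion planning complexity for control-affine systems, arXiv:2511.17130.

[NSW] A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I: basic properties, *Acta Math.* 155 (1985).

[RGM] C. Romero-Meléndez, J.-P. Gauthier and F. Monroy-Pérez, On complexity and motion planning for co-rank one sub-Riemannian metrics, *ESAIM Control Optim. Calc. Var.* 10 (2004).

[Si] M. Sion, On general minimax theorems, *Pacific J. Math.* 8 (1958).

[SSLO] S. Sekhavat, P. Švestka, J.-P. Laumond and M. H. Overmars, Multilevel path planning for nonholonomic robots using semiholonomic subsystems, *Int. J. Robotics Research* 17 (1998).
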